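\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbf C}}
\def\Z{{\mathbf Z}}
\def\PP{{\mathbf P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\begin{center}
{\Large \bf Multiple fibers of Lagrangian fibrations\\[3pt] and Weierstrass equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We give a short proof of the theorem of Hwang and Oguiso on the multiplicities of general singular fibers of a holomorphic Lagrangian fibration. Symplectic reduction along a characteristic cycle produces an elliptic surface with a symplectic automorphism, and the list of multiplicities follows from the weights 4 and 6 of its Weierstrass coefficients. One entry of the original list, multiplicity 2 with an infinite characteristic cycle, is shown not to occur.
\end{abstract}

\section{Introduction}

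All spaces and maps are complex analytic. By a {\it Lagrangian fibration} we mean a proper map $f:M\to B$ with connected fibers, from a holomorphic symplectic manifold $(M,\sigma_M)$ onto a complex manifold, such that every component of every fiber is Lagrangian and bimeromorphic to a compact K\"ahler manifold. Neither compactness of $M$ nor projectivity of $f$ is required.

Hwang and Oguiso showed in [HO1] that a general singular fiber of $f$ is swept out by mutually isomorphic connected 1-cycles, its characteristic cycles. Up to a common factor of the coefficients, such a cycle is one of Kodaira's fibers or an infinite chain (see Section 2). The common factor is the multiplicity of the fiber. It was left undetermined in [HO1] and is the subject of their second paper [HO2]. Our purpose is to give a short proof of the main theorem of [HO2], in the following form.

\medskip
{\bf Theorem 1.1 (Main Theorem)} {\it Let $f:M\to B$ be a Lagrangian fibration with $\dim M=2d\ge4$, and let $b$ be a general point of a component $D$ of the discriminant divisor. Let $n$ be the multiplicity of $f^{-1}(b)$ and let $n\Theta$ be a characteristic cycle. Put $\zeta_k=e^{2\pi i/k}$ and $E_\zeta=\C/(\Z+\Z\zeta)$. Then $n\le 6$, and if $n>1$, one of the following holds.

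(i) $n=6$ and $\Theta\cong E_{\zeta_3}$.

(ii) $n=5$ and $\Theta$ has type $II$.

(iii) $n=4$, and $\Theta\cong E_{\zeta_4}$ or $\Theta$ has type $IV$.

(iv) $n=3$, and $\Theta\cong E_{\zeta_3}$ or $\Theta$ has type $III$ or $I_0^*$.

(v) $n=2$ and $\Theta$ has type $I_{2m}$ $(0\le m<\infty)$, $I_0^*$, $IV$ or $IV^*$.

Thus $n=1$ for the types $I_{2m-1}$, $I_m^*$ $(m\ge1)$, $III^*$, $II^*$ and $A_\infty$. Conversely, every case in (i)--(v) occurs in every dimension $2d\ge 4$.}

\medskip
This differs from [HO2, Theorem 1.1] at one point. There the type $A_\infty$ is allowed in (v) and is asserted to occur. Proposition 3.1 shows that it does not, and Remark 6.2 locates the error in the proposed example. All other assertions of that theorem are contained in Theorem 1.1.

The idea of the proof is as follows. When $\Theta$ has finitely many components, we divide a neighborhood of $\Theta$ in a level set of $d-1$ Hamiltonians by their local flows. The quotient is an actual elliptic surface $\tau:S\to\Delta$ with a symplectic form. Because the fibers of $f$ are connected, one of the flows induces a symplectic automorphism of $S$ which multiplies $\tau$ by $\zeta_n$. In the Weierstrass equation $y^2=x^3+\alpha(\tau)x+\beta(\tau)$ of $S$, the non-zero coefficients then satisfy
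$$\ord\alpha\equiv4,\qquad \ord\beta\equiv 6\pmod n .$$
The equation is minimal, so $\ord\alpha<4$ or $\ord\beta<6$, and hence $n\le6$. The finer statements are read off from Tate's table.

\medskip
The proof in [HO2] constructs a stable reduction in higher dimension, using the Douady space and Fujiki's contraction theorem. It then extends a bimeromorphic group action to the stable model and computes weights separately for the stable fibers and for three classes of unstable ones. The surface $S$ makes these steps unnecessary. We use no result of [HO2]. Apart from classical facts on curves and elliptic surfaces, we use only the description of characteristic cycles in [HO1], which the statement of the theorem presupposes and which is also the starting point of [HO2].

Several ingredients do come from those two papers. Proposition 2.5 is a variant of the way the Galois group of a cyclic cover is made to act on a characteristic cycle in [HO2, Section 3]. Local transversal slices and Rosenlicht's differentials are used in [HO1, Section 4], the type $D_\infty$ was first excluded in [HO2, Theorem 2.4], and our examples follow the quotient construction of [HO2, Section 6]. The surface $S$ is a local form of the Marsden--Weinstein reduction [MW].

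For projective $f$, Matsushita [Ma] studied multiple fibers through degenerations of abelian varieties. Kim [Ki] has classified the fibers of a wider class of projective abelian fibrations by means of N\'eron models. As he points out, that classification does not use the symplectic form and does not fully recover [HO2, Theorem 1.1]. Germs of symplectic elliptic surfaces with an automorphism are studied by Hwang and Zhong [HZ, Section 5], and we claim no novelty for the two-dimensional statements in Section 5. The new step is the reduction of Theorem 1.1 to them.

\section{Characteristic cycles and their stabilizers}

We first state the three results of [HO1] that we need. Replace $B$ by a small polydisc centered at $b$, with coordinates $(t,s_1,\dots,s_{d-1})$ such that $D=\{t=0\}$. Put $F=f^{-1}(b)_{\rm red}$ and $T=\C^{d-1}$. The letter $\Delta$ denotes a disc centered at $0$, which we shrink when convenient.

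\medskip
{\bf Proposition 2.1} ([HO1, Proposition 2.2 and its proof]) {\it The Hamiltonian vector fields $v_1,\dots,v_{d-1}$ of the functions $s_i\circ f$ commute, are tangent to the fibers of $f$ and are linearly independent at every point. They generate a holomorphic action of $T$.}

\medskip
Thus $Z=f^{-1}(\{s=0\})$ is a manifold of dimension $d+1$, and $h=t\circ f:Z\to\Delta$ is proper with connected fibers. The divisor of $h$ is $f^{-1}(b)$. The group $T$ preserves $h$ and $\sigma=\sigma_M|_Z$, and the kernel of $\sigma$ is spanned by the $v_i$.

A {\it slice} at $x\in Z$ is a small two-dimensional ball $\Sigma\subset Z$ through $x$ which is transversal to the $T$-orbits. The action map $T\times\Sigma\to Z$ is locally biholomorphic. Under it, $h$ and $\sigma$ become the pull-backs of $h|_\Sigma$ and of the nowhere vanishing form $\sigma|_\Sigma$.

\medskip
{\bf Proposition 2.2} ([HO1, Theorem 1.3, Propositions 2.3 and 2.4]) {\it The normalization $\hat V$ of a component $V$ of $F$ is smooth, $\dim\Alb(\hat V)=d-1$, and $\hat V$ carries holomorphic 1-forms $\varphi_1,\dots,\varphi_{d-1}$ with $\varphi_i(v_j)=\delta_{ij}$. The Albanese map is a bundle with fiber $\PP_1$ or an elliptic curve. The images of its fibers are the closures of the leaves in $V$ of the characteristic foliation, that is, of the kernel of $\sigma_M$ on the smooth part of $f^{-1}(D)_{\rm red}$.}

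\medskip
We call these images {\it leaves}. Two points of $F$ are equivalent if they are joined by a finite chain of leaves. A {\it characteristic cycle} is an equivalence class in which each leaf is counted with the multiplicity of the component of $f^{-1}(D)$ containing it. Since $b$ is general, this is the order of $h$ along the corresponding component of $F$. The {\it multiplicity} $n$ is the greatest common divisor of these orders.

\medskip
{\bf Proposition 2.3} ([HO1, Theorem 1.4]) {\it The group $T$ permutes the characteristic cycles transitively. If $n\Theta$ is one of them, then $\Theta$ is one of the following.

(1) A cycle of Kodaira's type $I_m$, $I_m^*$ $(m\ge0)$, $II$, $III$, $IV$, $II^*$, $III^*$ or $IV^*$, where $I_0$ means a smooth elliptic curve.

(2) Type $A_\infty$: a chain $\sum_{i\in\Z}C_i$ of copies of $\PP_1$, in which the only intersections are the distinct points $P_i=C_i\cap C_{i+1}$.

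(3) Type $D_\infty$: a cycle $C_0+C_1+2\sum_{i\ge2}C_i$ whose dual graph is the half-line $C_2,C_3,\dots$ with $C_0$ and $C_1$ attached to $C_2$.}

\medskip
Fix $\Theta$, and use the same letter for its support. We call $\Theta$ {\it finite} in case (1) and {\it infinite} otherwise. A subset of $\Theta$ is declared closed if it meets each leaf in a closed set; for finite $\Theta$ this is the topology induced from $F$. Let $\Lambda\subset T$ be the stabilizer of $\Theta$. Since $T$ permutes the equivalence classes,
$$a\Theta\cap\Theta\neq\emptyset\iff a\in\Lambda. \eqno(2.1)$$

{\bf Proposition 2.4} {\it The group $\Lambda$ has finitely many orbits on the set of leaves of $\Theta$, and it is discrete if $\Theta$ is finite. The action map $\rho:T\times\Theta\to F$ is surjective and open, and its fibers are the orbits of the $\Lambda$-action $(a,x)\mapsto(a-\lambda,\lambda x)$.}

\medskip
{\it Proof}. The group $T$ acts on $\Alb(\hat V)$ by translations, and $T\to\Alb(\hat V)$ is a covering because $\varphi_i(v_j)=\delta_{ij}$. So an Albanese fiber meets every orbit in $\hat V$, and does so transversally. In particular, its image is not contained in the $T$-invariant set ${\rm Sing}\,F$. Hence the fiber is the normalization of its leaf $C$ and is determined by $C$. It follows that $T$ is transitive on the leaves of $V$, and that the stabilizer $\Lambda_C$ of $C$ is a cocompact lattice in $T$.

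By (2.1), the leaves of $\Theta$ lying in $V$ form one $\Lambda$-orbit. If $\Theta$ is finite, then $\Lambda_C$ has finite index in $\Lambda$, so $\Lambda$ is discrete. The description of the fibers of $\rho$ also follows from (2.1).

For each $V$, choose a leaf $C\subset V$ of $\Theta$ and a compact set $K\subset T$ with $K+\Lambda_C=T$. Then $\rho(K\times C)=V$. So a compact subset of $T\times\Theta$ is mapped onto $F$, which makes $\rho$ a quotient map. Being the quotient by a group action, it is open. $\Box$

\medskip
The divisor of $h$ is divisible by $n$, so the germs of holomorphic $n$-th roots of $h$ form an unramified $n$-sheeted covering of $Z$. Locally these roots are functions on a slice, so $T$ acts continuously on this covering. A {\it root of $h$ along $\Theta$} is a continuous section $\tau=(\tau_x)_{x\in\Theta}$ of the covering over $\Theta$. The next proposition is where the connectedness of the fibers of $f$ enters.

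\medskip
{\bf Proposition 2.5} {\it If $\tau$ is a root of $h$ along $\Theta$, then $\lambda^*\tau=\zeta_n\tau$ for some $\lambda\in\Lambda$.}

\medskip
{\it Proof}. Since $\Theta$ is connected, $\lambda^*\tau=\chi(\lambda)\tau$ for a character $\chi:\Lambda\to\langle\zeta_n\rangle$. Let $k$ be the order of its image. The germ
$$\big((-a)^*\tau_x\big)^k\in{\cal O}_{Z,\,ax}$$
depends continuously on $(a,x)\in T\times\Theta$. It is unchanged by the action of $\Lambda$, because $\chi^k=1$. By Proposition 2.4, these germs define a section of the sheaf ${\cal O}_Z$ over the compact set $F$, that is, a holomorphic function $\psi$ near $F$. It satisfies $\psi^n=h^k$. As $h$ is proper with connected fibers, $\psi=\phi\circ h$ for a holomorphic function $\phi$ on a small disc. Then $\phi(t)^n=t^k$, so $n$ divides $k$ and $\chi$ is surjective. $\Box$

\section{Multiplicity in the infinite case}

Infinite cycles are handled by the commutativity of $\Lambda$ and the residue theorem. We recall a classical fact ([Se, Chapter IV], [BHPV, Chapter II]). Let $\Gamma=\{\tau=0\}$ be a reduced curve in a smooth surface with a nowhere vanishing holomorphic 2-form $\sigma$. The Poincar\'e residue of $\sigma/\tau$ generates the dualizing sheaf of $\Gamma$. On the normalization it is a meromorphic 1-form without zeros. It has a pole at every point lying over a singular point $P$ of $\Gamma$, and the residues at the points over $P$ add up to zero.

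\medskip
{\bf Proposition 3.1} {\it If $\Theta$ is infinite, then it has type $A_\infty$ and $n=1$.}

\medskip
{\it Proof}. In type $D_\infty$, every automorphism of the dual graph fixes each $C_i$ with $i\ge2$. This contradicts Proposition 2.4, so $\Theta$ has type $A_\infty$. The group $\Lambda$ acts on the indices by maps $i\mapsto\pm i+c$. There are finitely many orbits, so one of these maps is a non-trivial translation. Such a translation commutes with no reflection, and $\Lambda$ is commutative. Hence $\Lambda$ acts on the indices by translations only.

Since $\Theta$ is simply connected, there is a root $\tau$ of $h$ along $\Theta$. It is a reduced local equation of $F$. Let $\eta_i$ be the restriction to $C_i$ of the Poincar\'e residue of $\sigma/\tau$. If $\Sigma$ is a slice at a point of $\Theta$, then $F$ is locally the product of an open subset of $T$ and the plane curve $\Gamma=F\cap\Sigma$. The Albanese fibers are transversal to the orbits, so the projection to $\Gamma$ identifies the germs of the leaves through that point with the normalized branches of $\Gamma$.

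By the fact recalled above, $\eta_i$ has no zeros and has poles at $P_{i-1}$ and $P_i$. Since $C_i\cong\PP_1$, these poles are simple and there are no others. Let $r_i\neq0$ be the residue of $\eta_i$ at $P_i$. Then $\eta_{i+1}$ has residue $-r_i$ at $P_i$, and hence residue $r_i$ at $P_{i+1}$. So $r_i=r$ is independent of $i$.

Let $\lambda$ be given by Proposition 2.5, and suppose that it shifts the indices by $c$. Then $\lambda P_0=P_c$ and $\lambda^*\eta_c=\zeta_n^{-1}\eta_0$. Taking residues at $P_0$ gives $r=\zeta_n^{-1}r$, so $n=1$. $\Box$

\section{Symplectic reduction}

In this section $\Theta$ is finite. We glue the slices along $\Theta$ into one surface.

\medskip
{\bf Proposition 4.1} {\it There exist a relatively minimal elliptic fibration $\tau:S\to\Delta$, a nowhere vanishing holomorphic 2-form $\sigma_S$ on $S$ and an automorphism $g$ of $S$ with the following properties.

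(1) The central fiber is not multiple and has the same Kodaira type as $\Theta$. In type $I_0$ it is isomorphic to $\Theta$.

(2) $g^*\sigma_S=\sigma_S$ and $g^*\tau=\zeta_n\tau$.}

\medskip
{\it Proof}. {\it The surface.} By (2.1) and the discreteness of $\Lambda$, there is $\epsilon>0$ such that
$$a\Theta\cap\Theta=\emptyset\quad\mbox{for }0<|a|\le2\epsilon. \eqno(4.1)$$
Put $W=\{a\in T:|a|<\epsilon\}$. By compactness, $\Theta$ has an open neighborhood $U\subset Z$ such that
$$aU\cap U=\emptyset\quad\mbox{for }\epsilon\le|a|\le2\epsilon. \eqno(4.2)$$
Since $W\Theta$ is open in $F$ by Proposition 2.4, we may also assume that $U\cap F\subset W\Theta$.

For $x,y\in U$, write $x\sim y$ if $y\in Wx$. By (4.2), this is an equivalence relation. Its graph is closed in $U\times U$, because by (4.2) the closure $\overline W$ defines the same relation. The quotient map $q:U\to S=U/\!\sim$ is open, so $S$ is Hausdorff.

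Let $\Sigma\subset U$ be a slice at $x\in\Theta$. The locally biholomorphic map $T\times\Sigma\to Z$ is injective on the compact set $\overline W\times\{x\}$ by (4.1). After shrinking $\Sigma$, it is therefore an open embedding on $W\times\Sigma$. So $q$ maps $\Sigma$ homeomorphically onto an open subset of $S$, and over this subset $q$ is the projection $U\cap W\Sigma\to\Sigma$. Replace $S$ by the union of these charts, and $U$ by its preimage. The transition maps are restrictions of the projections, so they are holomorphic and preserve $h$ and $\sigma$.

Thus $S$ is a complex surface, $q$ is a holomorphic submersion, and $h$ and $\sigma$ descend to a function $h_S$ and a nowhere vanishing 2-form $\sigma_S$. By (4.1) and the inclusion $U\cap F\subset W\Theta$, the map $q$ sends $\Theta$ homeomorphically onto the zero set of $h_S$. The divisor of $h_S$ is $nG$, where $G$ is $q(\Theta)$ with the coefficients of $\Theta$.

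\smallskip
{\it The fibration.} Since $G$ is compact, we may shrink $S$ so that $h_S$ is proper over a disc. Since $G$ is connected, the Stein factorization reads $h_S=\tau^k$ after further shrinking, where $\tau:S\to\Delta$ is proper with connected fibers. The canonical bundle of $S$ is trivial, so by adjunction $\tau$ is a relatively minimal elliptic fibration. Its central fiber is $eG$, with $e=n/k$.

Suppose that $e>1$. By Kodaira's theory, $G$ then has type $I_m$ and ${\cal O}_G(G)$ has order exactly $e$ ([BHPV, Section V.7 and Lemma III.8.3]). But adjunction gives ${\cal O}_G(G)\cong\omega_G\cong{\cal O}_G$. So $e=1$ and $h_S=\tau^n$. Curves of different Kodaira types are not homeomorphic, and a holomorphic bijection of smooth curves is an isomorphism. This proves (1).

\smallskip
{\it The automorphism.} The function $\tau\circ q$ is a root of $h$ along $\Theta$. Let $\lambda\in\Lambda$ be given by Proposition 2.5. Since $T$ is commutative, the map $\lambda:U\cap(-\lambda)U\to\lambda U\cap U$ and its inverse respect $\sim$. So $\lambda$ induces a biholomorphic map $g$ between two neighborhoods of $G$ in $S$, and $g$ satisfies (2) near $G$. As $\tau$ is proper, $g$ is an automorphism of $S$ once $\Delta$ is small enough. $\Box$

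\section{Multiplicity in the finite case}

We recall the Weierstrass form of an elliptic surface ([Mi, Lectures II--IV], [Ta]). Let $\tau:S\to\Delta$ be a relatively minimal elliptic fibration whose central fiber is not multiple. This fiber has a component of multiplicity 1, so $\tau$ has a section after shrinking $\Delta$. Then $S$ is the minimal resolution of a surface
$$y^2=x^3+\alpha(\tau)x+\beta(\tau) \eqno(5.1)$$
in $\PP_2\times\Delta$. Here $\delta=4\alpha^3+27\beta^2$ is not identically zero, and the equation is {\it minimal}: $\ord\alpha<4$ or $\ord\beta<6$, where $\ord$ is the order of vanishing at $0$. Conversely, every such equation defines such a fibration. The form $d\tau\wedge dx/y$ extends to a nowhere vanishing holomorphic form on $S$. The type of the central fiber is given by the first four columns of the following table, in which $m\ge1$. The last column will be derived below.

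$$\begin{array}{c|ccc|l}
\mbox{type}&\ord\alpha&\ord\beta&\ord\delta&\mbox{condition on }n\\ \hline
I_0&\ge0&\ge0&0& n\mid4\ \mbox{ or }\ n\mid 6\\
I_m&0&0&m& n\mid2\ \mbox{ and }\ n\mid m\\
II&\ge1&1&2& n\mid5\\
III&1&\ge2&3& n\mid3\\
IV&\ge2&2&4& n\mid4\\
I_0^*&\ge2&\ge3&6& n\mid2\ \mbox{ or }\ n\mid3\\
I_m^*&2&3&6+m& n=1\\
IV^*&\ge3&4&8& n\mid2\\
III^*&3&\ge5&9& n=1\\
II^*&\ge4&5&10& n=1
\end{array}$$

\medskip
{\bf Proposition 5.1} {\it The surface of Proposition 4.1 has a minimal equation (5.1) such that}
$$\alpha(\zeta_n\tau)=\zeta_n^4\,\alpha(\tau),\qquad \beta(\zeta_n\tau)=\zeta_n^6\,\beta(\tau). \eqno(5.2)$$

{\it Proof}. We have $\sigma_S=u(\tau)\,d\tau\wedge dx/y$ for a nowhere vanishing function $u$ on $\Delta$. Taking $u^{-2}x$ and $u^{-3}y$ as new coordinates, we may assume that $u=1$. For small $c\ne0$, let $L_c\subset\C$ be the period lattice of $dx/y$ on the fiber $S_c$. By Proposition 4.1 (2), $g$ maps $S_c$ isomorphically onto $S_{\zeta_nc}$ and pulls $dx/y$ back to $\zeta_n^{-1}dx/y$. Therefore $L_{\zeta_nc}=\zeta_n^{-1}L_c$. Up to universal constant factors, $\alpha(c)$ and $\beta(c)$ are the Eisenstein series $\sum w^{-4}$ and $\sum w^{-6}$ over $w\in L_c\setminus\{0\}$. This gives (5.2). $\Box$

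\medskip
{\bf Proposition 5.2} {\it If $\Theta$ is finite and $n>1$, then one of (i)--(v) in Theorem 1.1 holds.}

\medskip
{\it Proof}. By (5.2), we also have $\delta(\zeta_n\tau)=\zeta_n^{12}\delta(\tau)$. Comparing leading terms, we get
$$n\mid 4-\ord\alpha,\qquad n\mid 6-\ord\beta,\qquad n\mid 12-\ord\delta,$$
each whenever the order in question is finite. This gives the last column of the table. For the types $I_0$ and $I_0^*$, note that the value of $\ord\delta$ forces equality in at least one of the two inequalities.

It remains to identify the curve in type $I_0$. If $n=3$ or $6$, then $n\nmid4$, so $\alpha(0)=0$ and $\Theta\cong E_{\zeta_3}$. If $n=4$, then $n\nmid6$, so $\beta(0)=0$ and $\Theta\cong E_{\zeta_4}$. $\Box$

\medskip
Propositions 3.1 and 5.2 prove all of Theorem 1.1 except the existence statement.

\section{Examples of multiple fibers}

Every minimal equation satisfying (5.2) gives a multiple fiber. The construction is that of [HO2, Examples 6.1 and 6.2], which turns out to cover the types $I_{2m}$ as well.

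\medskip
{\bf Example 6.1 (All cases of Theorem 1.1)}

Let $n\ge2$ and $d\ge2$. Let $\tau:S\to\Delta$ be given by a minimal equation (5.1) satisfying (5.2), and let $S_0$ be its central fiber. The map
$$(x,y,\tau)\mapsto(\zeta_n^2x,\ \zeta_n^3y,\ \zeta_n\tau)$$
preserves the equation and the form $\sigma_S=d\tau\wedge dx/y$. It lifts to an automorphism $g$ of order $n$ of the minimal resolution $S$. Let $E$ be an elliptic curve and let $p\in E^{d-1}$ be a point of order $n$. The automorphism $(w,z,s)\mapsto(g(w),z+p,s)$ generates a free action of $\Z/n$ on $S\times E^{d-1}\times\Delta^{d-1}$, which preserves the symplectic form $\sigma_S+\sum dz_i\wedge ds_i$. Let $M$ be the quotient and put $f=(\tau^n,s)$.

The map $f$ is proper, and its fibers are connected, projective and Lagrangian. The quotient map is unramified, so the fibers over $D=\{0\}\times\Delta^{d-1}$ have multiplicity $n$. The characteristic foliation of $S_0\times E^{d-1}\times\Delta^{d-1}$ is tangent to the first factor. Each curve $S_0\times\{z\}\times\{s\}$ embeds in $M$, and any two of the images are equal or disjoint. So these images are the supports of the characteristic cycles, and $\Theta\cong S_0$.

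The following choices satisfy (5.2) and exhaust (i)--(v).
$$\begin{array}{l|l|l}
(\alpha,\beta)&n&\Theta\\ \hline
(0,\tau^j),\ \ j=0,1,2,3,4& n\mid 6-j& E_{\zeta_3},\ II,\ IV,\ I_0^*,\ IV^*\ \mbox{ respectively}\\
(\tau^j,0),\ \ j=0,1,2& n\mid4-j& E_{\zeta_4},\ III,\ I_0^*\ \mbox{ respectively}\\
(-3,\,2+\tau^{2m}),\ \ m\ge1& n=2& I_{2m}\\
\mbox{constants with }\delta\ne0& n=2&\mbox{any elliptic curve}
\end{array}$$
In the third line, $\delta=27\tau^{2m}(4+\tau^{2m})$. This completes the proof of Theorem 1.1.

\medskip
{\bf Remark 6.2 (The type $A_\infty$)}

A double fiber of type $A_\infty$ is proposed in [HO2, Example 6.3]. In the coordinates used there, one first divides by the group generated by $\gamma^2$ and then by $\iota$, where
$$\gamma(u,v,x,y)=(u,\,u^{-1}v,\,x+a,\,y),\qquad \iota(u,v,x,y)=(-u,\,v^{-1},\,x+p,\,y).$$
Here $a$ is a non-torsion point and $p$ is a point of order 2 on an elliptic curve. However,
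$$\iota\gamma^2\iota^{-1}(u,v,x,y)=(u,\,u^2v,\,x+2a,\,y).$$
This is a power of $\gamma^2$ only if it equals $\gamma^{-2}$, that is, only if $4a=0$. So $\iota$ does not descend to the first quotient. By Proposition 3.1, no other construction can realize this case.

\bigskip
{\bf References}

\medskip
Statements in [HO1] and [HO2] are cited as they appear in the arXiv versions.

\medskip
[BHPV] Barth, W., Hulek, K., Peters, C., Van de Ven, A.: {\it Compact complex surfaces}. Second edition. Springer, Berlin, 2004.

[HO1] Hwang, J.-M., Oguiso, K.: Characteristic foliation on the discriminant hypersurface of a holomorphic Lagrangian fibration. Amer. J. Math. {\bf 131} (2009) 981--1007, arXiv:0710.2376.

[HO2] Hwang, J.-M., Oguiso, K.: Multiple fibers of holomorphic Lagrangian fibrations. Commun. Contemp. Math. {\bf 13} (2011) 309--329, arXiv:0907.4869.

[HZ] Hwang, J.-M., Zhong, G.: Holomorphic symplectic geometry of elliptic surfaces. Preprint, 2026, arXiv:2607.10375.

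[Ki] Kim, Y.-J.: Kodaira-type classification of singular fibers of some minimal abelian fibrations. Preprint, 2026, arXiv:2603.02347.

[Ma] Matsushita, D.: A canonical bundle formula for projective Lagrangian fibrations. Preprint, 2007, arXiv:0710.0122.

[Mi] Miranda, R.: {\it The basic theory of elliptic surfaces}. ETS Editrice, Pisa, 1989.

[MW] Marsden, J., Weinstein, A.: Reduction of symplectic manifolds with symmetry. Rep. Math. Phys. {\bf 5} (1974) 121--130.

[Se] Serre, J.-P.: {\it Algebraic groups and class fields}. Graduate Texts in Math. {\bf 117}, Springer, New York, 1988.

[Ta] Tate, J.: Algorithm for determining the type of a singular fiber in an elliptic pencil. In: Modular functions of one variable IV, Lecture Notes in Math. {\bf 476} (1975) 33--52.

\end{document}
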